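\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\f}{\mathbf f}
\newcommand{\bj}{\mathbf j}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\allowdisplaybreaks

\begin{document}

\title[Variation of multilinear spherical means]{Variational Inequalities for Multilinear Spherical Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

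\begin{abstract}
We determine the range of $q$-variation inequalities for the $m$-linear spherical means
$$\bS_t(f_1,\dots,f_m)(x)=\int_{\mathbb S^{md-1}}\prod_{i=1}^m f_i(x-ty_i)\,d\sigma(y),\qquad x\in\R^d .$$
Let $m\ge2$, $1<p_i<\infty$ and $1/p=\sum_i1/p_i$. For $d\ge2$, the inequality
$$\|V_q(\bS_t(f_1,\dots,f_m):t>0)\|_{L^p}\lesssim\prod_i\|f_i\|_{L^{p_i}}$$
holds if and only if $q>2$ and $d/(md-1)<p<qd$. For $d=1$ there is an additional obstruction, and we find the range up to two boundary faces. In particular, the bilinear circular means on the line have bounded $q$-variation when $p_1,p_2>2$ and $q>\max(p,p')$, and not when $q<\max(p,p')$. We also prove jump inequalities at the endpoint $q=2$, and apply the results to ergodic averages.
\end{abstract}

\maketitle

\section{Introduction}

Given complex numbers $(a_t)_{t\in I}$ indexed by a set $I\subset\R$, their $q$-variation, $1\le q<\infty$, is
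$$V_q(a_t:t\in I)=\sup_{t_0<\dots<t_n}\Big(\sum_{l=1}^n|a_{t_l}-a_{t_{l-1}}|^q\Big)^{1/q}.$$
For $\beta>0$, the jump number $N_\beta(a_t:t\in I)$ is the supremum of all $n$ for which there are $s_1<t_1\le s_2<\dots\le s_n<t_n$ with $|a_{t_l}-a_{s_l}|>\beta$ for each $l$. Clearly $\beta N_\beta^{1/q}\le V_q$. A family $(a_t)_{t>0}$ of finite $q$-variation is bounded and has limits at $0$ and $\infty$. Thus an $L^p$ estimate for $V_q$ contains both a maximal inequality and a quantitative convergence theorem.

Such estimates go back to L\'epingle \cite{L} for martingales and to Bourgain \cite{B89} for ergodic averages; see also \cite{JKRW}. For averages over lower dimensional sets, the basic example is the mean $A_tf(x)$ of $f$ over the sphere of center $x$ and radius $t$ in $\R^d$, $d\ge2$. Its maximal function is bounded on $L^p$ exactly when $p>d/(d-1)$, by Stein \cite{St} and Bourgain \cite{B86}. Jones, Seeger and Wright \cite{JSW} proved that $V_q(A_tf:t>0)$ is bounded on $L^p$ when $q>2$ and $d/(d-1)<p<qd$, and unbounded when $p>qd$. A restricted weak type bound at $p=qd$, $d\ge3$, was later obtained in \cite{BORSS}.

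In this article we solve the corresponding problem for the multilinear spherical means. Let $m\ge2$, $d\ge1$, and let $\sigma$ be the normalized surface measure on the unit sphere of $(\R^d)^m$. For $\f=(f_1,\dots,f_m)$ put
$$\bS_t(\f)(x)=\int_{\mathbb S^{md-1}}\prod_{i=1}^mf_i(x-ty_i)\,d\sigma(y_1,\dots,y_m).$$
Throughout, $1<p_1,\dots,p_m<\infty$ and $1/p=\sum_i1/p_i$. The maximal function of these means was introduced in \cite{GGIPS} and studied further in \cite{BGHHO}. It is now known that $\sup_t|\bS_t|$ maps $L^{p_1}\times\dots\times L^{p_m}$ to $L^p$ if and only if
\begin{equation}\label{max}
\begin{cases}
p>\frac d{md-1},& d\ge2,\\[2pt]
\frac1p<m-1\ \text{ and }\ \frac1p-\frac1{p_i}<m-\frac32\ \text{ for all }i,&d=1.
\end{cases}
\end{equation}
For $d\ge2$ this is due to Jeong and Lee \cite{JL} when $m=2$ and to Dosidis \cite{D} in general. For $d=1$ it is due to Dosidis and Ramos \cite{DR}, and for $m=2$ also to Christ and Zhou \cite{CZ}. The proofs dominate the maximal function by products of linear maximal functions. They rely on positivity, which is not available for $V_q$. Moreover, when $d=1$ there is no linear spherical theorem to start from. To our knowledge, no variational estimate for the family $(\bS_t)_{t>0}$ has appeared before.

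Our main result concerns the inequalities
\begin{align}
\|V_q(\bS_t(\f):t>0)\|_p&\le C\prod_{i=1}^m\|f_i\|_{p_i},\label{var}\\
\sup_{\beta>0}\|\beta N_\beta(\bS_t(\f):t>0)^{1/2}\|_p&\le C\prod_{i=1}^m\|f_i\|_{p_i}.\label{jump}
\end{align}

\begin{thm}\label{main}
Let $m\ge2$ and $1\le q<\infty$.
\begin{enumerate}[\rm(i)]
\item If $d\ge2$, then \eqref{var} holds if and only if
$$q>2\quad\text{and}\quad\frac d{md-1}<p<qd.$$
\item If $d=1$, then \eqref{var} holds provided that
$$q>2,\qquad\frac1q<\frac1p<m-1-\frac1q,\qquad\frac1p-\frac1{p_i}<m-\frac32\quad(1\le i\le m).$$
Conversely, \eqref{var} implies the first and third conditions, and $\frac1q\le\frac1p\le m-1-\frac1q$.
\item The jump inequality \eqref{jump} holds if $d\ge2$ and $\frac d{md-1}<p<2d$, and also if $d=1$, $m\ge3$ and $\frac2{2m-3}<p<2$.
\end{enumerate}
\end{thm}

\begin{rem}
(i) Every tuple of exponents in \eqref{max}, including those with $p<1$, satisfies \eqref{var} for some finite $q$.

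(ii) The condition $1/p+1/q\le m-1$ has no counterpart in the linear theory. For $d=1$, $m=2$, the theorem gives \eqref{var} when $p_1,p_2>2$ and $q>\max(p,p')$, and failure when $q<\max(p,p')$.

(iii) The only cases of \eqref{var} that we leave undecided are $d=1$ with $1/p=1/q$ or $1/p=m-1-1/q$.
\end{rem}

The proof runs as follows. Ding, Hong and Wu \cite{DHW} treated bilinear averages over solid convex bodies by subtracting a product of two martingales and controlling the remainder by square functions. We use the same reduction, with smooth approximate identities in place of martingales. For the sphere, the remainder is a sum of square functions indexed by the ratio $\la$ of radius to wavelength, and the task is to obtain decay in $\la$.

At a single scale we take the Fourier transform in the variable $t^2$. This turns $\bS_t$ into a product of $m$ linear oscillatory integrals; a similar separation of variables is used for bilinear radial multipliers in \cite{BGSY}. Together with the slicing formula of \cite{JL} and Stein's square function, it gives bounds with an arbitrarily small loss $\la^\ep$ near the vertices of the relevant polytope. It then suffices to have decay at one point. For $md\ge3$ this comes from a spare factor in the product. For $md=2$ we need a smoothing estimate for the local circular maximal function, which we obtain from decoupling.

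Among related results, we mention the variational estimates for paraproducts \cite{DMT}, for the averages in the double recurrence theorem \cite{DOP,BD}, and for rough bilinear singular integrals \cite{Z}. Wei \cite{W} recently proved translation continuity of the local bilinear circular maximal function, using the local smoothing theorem of Chen, Guo and Yang \cite{CGY}. Proposition \ref{smooth} below is an estimate of the same kind. We claim no priority for it, and include a proof of the form that we need.

Section \ref{S2} collects some lemmas, and Section \ref{S3} contains the reduction to square functions. These are estimated at a single scale in Section \ref{S4} and over all scales in Section \ref{S5}. Section \ref{S6} contains the interpolation and the counterexamples. Section \ref{S7} gives the application to ergodic averages.

\section{Preliminaries and auxiliary lemmas}\label{S2}

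We write $\|a\|_{V_q(I)}=\sup_I|a|+V_q(a_t:t\in I)$, where $V_\infty$ means $\sup_{s,t}|a_t-a_s|$. These norms are submultiplicative, decreasing in $q$, and log-convex in $1/q$. On a fixed compact interval $I$,
\begin{equation}\label{sob}
\|a\|_{V_2(I)}\lesssim\La^{1/2}\|a\|_{L^2(I)}+\La^{-1/2}\|a'\|_{L^2(I)},\qquad\La\ge1.
\end{equation}
Indeed, for real $a$ the inequality $|u-v|^2\le2\big|u|u|-v|v|\big|$ gives $V_2(a)^2\le4\int_I|aa'|$.

Let $M$ be the Hardy--Littlewood maximal operator, $M_rf=(M|f|^r)^{1/r}$, and let $\E_k$ be the conditional expectation on the dyadic cubes of side $2^k$. The spectrum of $f$ is the support of $\widehat f(\xi)=\int f(x)e^{-\ii x\cdot\xi}dx$. Fix a smooth radial $\varphi$ with $\varphi=1$ for $|\xi|\le1$ and $\varphi=0$ for $|\xi|\ge2$. Let $P_k$ have multiplier $\varphi(2^k\xi)$, and put $\Delta_k=P_k-P_{k+1}$. The Fefferman--Stein and Littlewood--Paley inequalities give
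\begin{equation}\label{FS}
\big\|\|M_r\Delta_kf\|_{\ell^s_k}\big\|_u+\big\|\sup_kM_rP_kf\big\|_u\lesssim\|f\|_u
\end{equation}
for $2\le s\le\infty$, $u<\infty$ and $1\le r<\min(s,u)$.

\begin{lem}\label{product}
Let $b_k=\prod_iP_kf_i$ and $q>2$. Then
$$\|V_q(b_k:k\in\Z)\|_p+\sup_{\beta>0}\|\beta N_\beta(b_k:k\in\Z)^{1/2}\|_p\lesssim\prod_i\|f_i\|_{p_i}.$$
\end{lem}

\begin{proof}
For a single factor, both inequalities are known on $L^u$, $1<u<\infty$; see \cite{JSW}. Submultiplicativity and H\"older's inequality give the bound for $V_q$.

For the jumps, normalize $\|f_i\|_{p_i}=1$. Given $\alpha>0$, put $\alpha_i=\alpha^{p/p_i}$ and $\beta_i=\beta\alpha_i/(m\alpha)$. At a point where $\sup_k|P_kf_i|\le\alpha_i$ for all $i$, we have $N_\beta(b_k)\le\sum_iN_{\beta_i}(P_kf_i)$. Hence
$$\{\beta N_\beta(b_k)^{1/2}>\alpha\}\subset\bigcup_i\{\sup_k|P_kf_i|>\alpha_i\}\cup\{\beta_iN_{\beta_i}(P_kf_i)^{1/2}>m^{-3/2}\alpha_i\}.$$
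Split $f_i$ at height $\alpha_i$ and apply the linear inequalities with exponents $1<u<p_i<v<\infty$. The $i$-th set on the right has measure
$$\lesssim\int\min\{(|f_i|/\alpha_i)^u,(|f_i|/\alpha_i)^v\}\,dx.$$
The integral of this against $\alpha^{p-1}d\alpha=c\,\alpha_i^{p_i-1}d\alpha_i$ is $O(1)$.
\end{proof}

For a tuple $\bj=(j_1,\dots,j_m)$ of nonnegative integers, put $|\bj|=\max_ij_i$ and
\begin{equation}\label{hik}
h_{i,k}=P_kf_i\ \text{ if }j_i=0,\qquad h_{i,k}=\Delta_{k-j_i}f_i\ \text{ if }j_i\ge1.
\end{equation}
The next lemma sums local estimates over the scales.

\begin{lem}\label{sum}
Let $p\le s<\infty$ and $1/s=\sum_i1/s_i$, where $2\le s_i\le\infty$, and $s_i=\infty$ whenever $j_i=0$. Let $1\le r_i<\min(s_i,p_i)$. If nonnegative functions $a_k$ satisfy
$$(\E_ka_k^s)^{1/s}\le A\prod_iM_{r_i}h_{i,k},\qquad k\in\Z,$$
then $\|(\sum_ka_k^s)^{1/s}\|_p\lesssim A\prod_i\|f_i\|_{p_i}$, uniformly in $\bj$.
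\end{lem}

\begin{proof}
By H\"older's inequality and \eqref{FS}, it is enough to know that
$$\Big\|\sum_ku_k\Big\|_\theta\lesssim\Big\|\sum_k\E_ku_k\Big\|_\theta\qquad\text{for }u_k\ge0,\ 0<\theta\le1.$$
This is a standard martingale inequality (cf. \cite{Bu}), trivial for $\theta=1$. For $\theta<1$, put $U=\sum_k\E_ku_k$ and $F_k=\{\sum_{l\ge k}\E_lu_l\le\alpha\}$. As $F_k$ is a union of dyadic cubes of side $2^k$,
$$\int\sum_k1_{F_k}u_k=\int\sum_k1_{F_k}\E_ku_k\le\int\min(U,\alpha).$$
Every $F_k$ contains $\{U\le\alpha\}$, so $|\{\sum_ku_k>\alpha\}|\le2\alpha^{-1}\int\min(U,\alpha)$. Now integrate against $\alpha^{\theta-1}d\alpha$.
\end{proof}

Let $Q=[0,1)^d$ and $[h]_r=\inf_QM_rh$. Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ within distance $4$ of $Q$.

\begin{lem}\label{bern}
If $h$ is bounded and has spectrum in $\{|\xi|\le2\la\}$, $\la\ge1$, then
$$\|\partial^\gamma(\chi h)\|_s\lesssim\la^{|\gamma|+d(1/r-1/s)}[h]_r,\qquad1\le r\le s\le\infty.$$
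\end{lem}

\begin{proof}
Take a Schwartz function $w$ with spectrum in the unit ball and no zeros on $\operatorname{supp}\chi$. Then $\|wh\|_r\lesssim[h]_r$. Apply Bernstein's inequality to $wh$, and multiply by $\chi/w$.
\end{proof}

\section{Reduction to square functions}\label{S3}

The sufficient conditions in Theorem \ref{main} imply \eqref{max}. By the maximal theorem, convergence of the $f_i$ in $L^{p_i}$ implies, along a subsequence, convergence of $\bS_t(\f)(x)$ uniformly in $t$ for almost every $x$. By Fatou's lemma it is therefore enough to prove \eqref{var} and \eqref{jump} for Schwartz functions.

Let $I_k=[2^k,2^{k+1}]$. For $\bj\ne0$ and $2\le q\le\infty$ define, with the notation \eqref{hik},
$$a_{k,q}(x)=\|t\mapsto\bS_t(h_{1,k},\dots,h_{m,k})(x)\|_{V_q(I_k)},\qquad\G_{\bj,q}(\f)=\|a_{k,q}\|_{\ell^q_k}.$$
For $2^k\le t<2^{k+1}$ write $\bS_t(\f)=b_k+e_t$, with $b_k$ as in Lemma \ref{product}. Since $V_q(e_t:t>0)$ is controlled by the $\ell^q$ sum of the norms $\|e\|_{V_q([2^k,2^{k+1}))}$, expanding $f_i=P_kf_i+\sum_{j\ge1}\Delta_{k-j}f_i$ gives
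$$V_q(e_t:t>0)\lesssim\Big(\sum_k\|\bS_t(P_kf_1,\dots,P_kf_m)-b_k\|_{V_1(I_k)}^2\Big)^{1/2}+\sum_{\bj\ne0}\G_{\bj,q}(\f).$$
By the mean value theorem and Lemma \ref{bern}, rescaled, the $k$-th norm in the first term is
$$\lesssim\sum_iM(2^k\nabla P_kf_i)\prod_{l\ne i}MP_kf_l.$$
The operators $2^k\nabla P_k$ satisfy the Littlewood--Paley inequality, so the first term has $L^p$ norm $\lesssim\prod_i\|f_i\|_{p_i}$. Also $N_\beta(\bS_t(\f))\le N_{\beta/2}(b_k)+N_{\beta/2}(e_t)$ and $\beta N_\beta(e_t)^{1/2}\le V_2(e_t)$. Thus the positive assertions of Theorem \ref{main} follow from
\begin{equation}\label{goal}
\Big\|\sum_{\bj\ne0}\G_{\bj,q}(\f)\Big\|_p\lesssim\prod_i\|f_i\|_{p_i},
\end{equation}
with the given $q$ in parts (i) and (ii), and with $q=2$ in part (iii).

\section{Single scale estimates}\label{S4}

In this section $k=0$, $\bj\ne0$, $\la=2^{|\bj|}$, $h_i=h_{i,0}$ and $g_i=\chi h_i$. By Lemma \ref{bern}, for every $\ep>0$ there are $r\in(1,2)$ and $R\in(4,\infty)$ such that
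\begin{equation}\label{norms}
\|g_i\|_1\lesssim[h_i]_1,\quad\|g_i\|_2\lesssim\la^\ep[h_i]_r,\quad\|g_i\|_4\lesssim\la^\ep[h_i]_{2r},\quad\|g_i\|_\infty\lesssim\la^\ep[h_i]_R.
\end{equation}
The same lemma shows that
\begin{equation}\label{low}
\|g_i\|_\infty\lesssim\|\widehat{g_i}\|_1\lesssim[h_i]_1\qquad\text{if }j_i=0.
\end{equation}

\subsection{Estimates for the $2$-variation}
Define
$$U_\tau g(x)=\int_{\R^d}g(y)e^{-\ii\tau|x-y|^2}dy,\qquad D_\La=\{\tau\in\R:\La/2\le|\tau|\le2\La\}.$$
The multiplier of $U_\tau$ has modulus $c|\tau|^{-d/2}$. Hence
\begin{equation}\label{U}
|U_\tau g|\le\|g\|_1,\qquad|U_\tau g|\lesssim|\tau|^{-d/2}\|\widehat g\|_1,\qquad\|U_\tau g\|_2=c|\tau|^{-d/2}\|g\|_2.
\end{equation}

\begin{lem}\label{osc}
Let $\La\ge2$, and let $g,\tilde g$ be bounded and supported in $\operatorname{supp}\chi$.
\begin{enumerate}[\rm(a)]
\item If $d\ge2$, then $\int_{D_\La}\|U_\tau g\|_2^2\,d\tau\lesssim\La^{-1}\|g\|_2^2$.
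\item If $d=1$, then
$$\int_{D_\La}\|U_\tau g\,U_\tau\tilde g\|_2^2\,d\tau\lesssim\La^{-1}\log\La\,\min\big(\|g\|_2^2\|\tilde g\|_\infty^2,\ \|g\|_4^2\|\tilde g\|_4^2\big).$$
\item In every dimension, $\int_Q\sup_{\tau\in D_\La}|U_\tau g|^4\,dx\lesssim\La^{-1}\log\La\,\|g\|_4^4$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{U}. Part (b) is the classical $L^4$ argument for the parabola. Put $s=y+z$, $v=y-z$ and $K(s,v)=g(y)\tilde g(z)$. Plancherel's theorem in $x$ gives
$$\|U_\tau g\,U_\tau\tilde g\|_2^2=\frac c{|\tau|}\int\Big|\int K(s,v)e^{-\ii\tau v^2/2}dv\Big|^2ds.$$
Integrate over $D_\La$. On $|v|\le\La^{-1/2}$ use the Cauchy--Schwarz inequality. On each of the sets $\pm v>\La^{-1/2}$, take $v^2/2$ as a new variable and use Plancherel's theorem in $\tau$. The resulting bound is
$$C\La^{-1}\iint\frac{|g(y)\tilde g(z)|^2}{|y-z|+\La^{-1/2}}\,dy\,dz,$$
and Young's inequality gives (b).

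From (b), or from (a) and $|U_\tau g|\le\|g\|_1$, we get $\int_{D_\La}\|U_\tau g\|_4^4d\tau\lesssim\La^{-1}\log\La\,\|g\|_4^4$. On $Q$, the derivative $\partial_\tau U_\tau g$ is a combination with bounded coefficients of the $U_\tau(y^\gamma g)$, $|\gamma|\le2$. So (c) follows from $\sup_{D_\La}|F|^4\lesssim\int_{D_\La}(|F|^4+|F'|^4)$.
\end{proof}

\begin{prop}\label{local}
For every $\ep>0$ there are $r\in(1,2)$ and $R\in(4,\infty)$ for which the following estimates hold, as do those obtained by permuting the indices.
\begin{enumerate}[\rm(i)]
\item If $d\ge2$, then $\|a_{0,2}\|_{L^2(Q)}\lesssim\la^\ep[h_1]_r\prod_{i\ge2}[h_i]_1$.
\item If $d=1$, then $\|a_{0,2}\|_{L^2(Q)}\lesssim\la^\ep[h_1]_r[h_2]_R\prod_{i\ge3}[h_i]_1$. Here $R$ can be replaced by $1$ if $j_2=0$.
\item If $md\ge3$ and $j_m=0$, then $\|a_{0,2}\|_{L^2(Q)}\lesssim\la^{\ep-1/4}[h_1]_r\prod_{i\ge2}[h_i]_R$.
\item If $md\ge3$, then $\|a_{0,2}\|_{L^{4/3}(Q)}\lesssim\la^{\ep-1/8}[h_1]_r[h_m]_{2r}\prod_{1<i<m}[h_i]_R$.
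\end{enumerate}
\end{prop}

\begin{proof}
Put $H=\prod_i[h_i]_1$. For $x\in Q$, let $B_x(u)\,du$ be the image of the measure $\prod_ig_i(x-y_i)\,dy$ under $y\mapsto|y|^2$. Then $\|B_x\|_1\lesssim H$ and
$$\bS_t(h_1,\dots,h_m)(x)=c\,t^{2-md}B_x(t^2)\quad(0<t\le3),\qquad\widehat{B_x}(\tau)=\prod_iU_\tau g_i(x).$$
Take a Littlewood--Paley decomposition $B_x=\sum_{\La=1,2,4,\dots}B_x^\La$, where $B^1_x$ has spectrum in $[-2,2]$ and the other pieces have spectrum in $D_\La$. Then $a_{0,2}(x)\lesssim\sum_\La\|B_x^\La\|_{V_2([1,4])}$.

Suppose that $\La>\la^2$. Lemma \ref{bern} gives $|B_x^{(n)}|\lesssim_n\la^{md+n}H$ on $[1/2,9]$. Together with $\|B_x\|_1\lesssim H$, this implies
$$\|B_x^\La\|_{C^1([1,4])}\lesssim\La^{1-n}\la^{md+n}H\le\La^{-1}H\qquad\text{for }n=md+4.$$
Suppose next that $\La<\la^{1/2}$, and choose $i$ with $j_i=|\bj|$. The spectrum of $h_i$ lies in $\{\la/2\le|\xi|\le2\la\}$. For $|\tau|\le2\La$, the $n$-th derivatives of $\chi(y)e^{-\ii\tau|x-y|^2}$ are $O(\la^{n/2})$. Integration by parts gives $|U_\tau g_i(x)|\lesssim\la^{-10}[h_i]_1$, and so $\|B_x^\La\|_{C^1}\lesssim\la^{-9}H$.

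For the remaining $O(\log\la)$ values of $\La$ we use \eqref{sob} and Plancherel's theorem. This yields
\begin{equation}\label{key}
a_{0,2}(x)\lesssim\la^{-1}H+\sum_{\la^{1/2}\le\La\le\la^2}\La^{1/2}\Big\|\prod_{i=1}^mU_\tau g_i(x)\Big\|_{L^2_\tau(D_\La)}.
\end{equation}
Let $\nu=1$ if $d\ge2$ and $\nu=2$ if $d=1$. By Lemma \ref{osc}, the function
$$x\mapsto\La^{1/2}\Big\|\prod_{i\le\nu}U_\tau g_i(x)\Big\|_{L^2_\tau(D_\La)}$$
has $L^2$ norm $\lesssim\|g_1\|_2$ if $d\ge2$, and $\lesssim(\log\La)^{1/2}\|g_1\|_2\|g_2\|_\infty$ if $d=1$. Bounding each other factor in \eqref{key} by $\|g_i\|_1$, and using \eqref{norms} and \eqref{low} with a smaller $\ep$, we obtain (i) and (ii).

If $md\ge3$, then $m>\nu$ and the last factor can be estimated differently. When $j_m=0$, it is $O(\La^{-1/2}[h_m]_1)$ by \eqref{U} and \eqref{low}, which gives (iii). For (iv), apply Lemma \ref{osc}(c) to the last factor and use H\"older's inequality on $Q$.
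\end{proof}

\subsection{Decay for bilinear circular means}
Here $d=1$ and $m=2$. We use the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG} in the following form. Suppose that $F_1,\dots,F_L$ are functions on $\R^l$, and that $F_n$ has spectrum in the $CL^{-l}$-neighborhood of $\{(u,\dots,u^l):\frac{n-1}L\le u\le\frac nL\}$. Then
\begin{equation}\label{dec}
\Big\|\sum_nF_n\Big\|_{l(l+1)}\lesssim_{\ep,C}L^\ep\Big(\sum_n\|F_n\|_{l(l+1)}^2\Big)^{1/2}.
\end{equation}
By Fubini's theorem and Minkowski's inequality, \eqref{dec} remains true for functions on a larger space whose spectra are sent into these neighborhoods by one linear surjection.

The next lemma is a version, for polynomial curves, of the local smoothing estimate in \cite{CGY}. The iteration in its proof is of Pramanik--Seeger type \cite{PS}. Put $\Gamma(s)=(1,s,\dots,s^8)$.

\begin{lem}\label{poly}
Let $|b|\le1$ on $[0,1]$ and $|f|\le1$ on $\R$, where $f$ has spectrum in $\{\la/4\le|\xi|\le4\la\}$. Define $T(a)=\int_0^1b(s)f(a\cdot\Gamma(s))\,ds$ for $a\in\R^9$. Then
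$$\sum_\square\sup_\square|T|^{72}\lesssim\la^{9/8},$$
where $\square$ runs over the cubes of a grid of side $1/\la$ that meet $[-4,4]^9$.
\end{lem}

\begin{proof}
Let $w$ be a Schwartz function with spectrum in the unit ball and $|w|\ge1$ on $[-5,5]^9$. The spectrum of $wT$ lies in a ball of radius $O(\la)$. By the Plancherel--P\'olya inequality, the sum is $\lesssim\la^9\int|wT|^{72}$.

Fix a large integer $N$, on which constants may depend, and let $L=\lfloor\la^{1/N}\rfloor$. We may assume $L\ge2$. A smooth partition of unity splits $f$ into $O(L^8)$ uniformly bounded pieces, each with spectrum within $\la L^{-8}$ of some $\xi_0$, $|\xi_0|\sim\la$. Fix one piece $f_0$, and for an $L$-adic interval $I\subset[0,1]$ put
$$T_I(a)=\frac1{|I|}\int_Ib(s)f_0(a\cdot\Gamma(s))\,ds.$$
The function $wT_I$ is uniformly bounded. Its spectrum lies within distance $1$ of the set $\{\xi\Gamma(s):|\xi-\xi_0|\le\la L^{-8},\ s\in I\}$.

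For $0\le n\le N-8$, let $l_n$ be the largest integer $l\le8$ with $ln\le N-8$, and put $u_n=l_n(l_n+1)$. Put also $u_{N-7}=2$, and
$$X_n=\max_{|I|=L^{-n}}\int|wT_I|^{u_n}.$$
Let $I=[s_0,s_0+L^{-n}]$ and $l=l_n$. The linear map $\pi:\R^9\to\R^l$ with $\pi\Gamma(s_0+L^{-n}u)=(u,\dots,u^l)$ has norm $O(L^{nl})=O(\la L^{-8})$. Thus, for each of the $L$ children $J$ of $I$, the map $\xi_0^{-1}\pi$ sends the spectrum of $wT_J$ into the $O(L^{-8})$-neighborhood of the corresponding arc. Since $T_I=L^{-1}\sum_JT_J$ and $u_{n+1}\le u_n$, \eqref{dec} gives
$$X_n\lesssim L^{-u_n/2+1/N}X_{n+1}.$$
We have $u_0=72$, $X_{N-7}\lesssim1$, and
$$\sum_{n=0}^{N-8}\frac{u_n}2=\sum_{l=1}^8l\cdot\#\{n\ge0:ln\le N-8\}\ge8(N-8).$$
Hence $X_0\lesssim L^{65-8N}$. Adding the pieces, we get $\int|wT|^{72}\lesssim L^{576+65-8N}\lesssim\la^{-8+641/N}$. It remains to take $N\ge8\cdot641$.
\end{proof}

\begin{prop}\label{smooth}
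There is $\kappa_0>0$ such that, if $f,g$ are bounded continuous functions on $\R$ and $f$ has spectrum in $\{\la/4\le|\xi|\le4\la\}$, then
$$\int_0^1\sup_{1\le t\le2}|\bS_t(f,g)(x)|\,dx\lesssim\la^{-\kappa_0}\|f\|_\infty\|g\|_\infty.$$
\end{prop}

\begin{proof}
Assume that $\|f\|_\infty=\|g\|_\infty=1$ and that $\la$ is large. Put $\rho=\la^{-1/8}$ and $\eta=\la^{-c_0}$, where $c_0>0$ is a small absolute constant chosen last. The exponents $C,C',N$ below are absolute and independent of $c_0$.

\smallskip\noindent\emph{Step 1: elimination of $g$.}
It suffices to estimate $\int_0^1c(x)\bS_{t(x)}(f,g)(x)\,dx$ for measurable $t(x)\in[1,2]$ and $|c(x)|\le1$. On the circle of center $(x,x)$ and radius $t$ in the $(y,z)$-plane, discard the points with $|z-x|<\eta$ or $|z-x|>t-\eta$. This costs $O(\eta^{1/2})$. Four arcs remain, and we fix one of them. For certain signs $e,e'$ it is given by
$$y=Y(z)=x+e\sqrt{\Theta(z)},\qquad\Theta(z)=t^2-(z-x)^2,\qquad\eta\le e'(z-x)\le t-\eta,$$
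and on it $d\sigma=(2\pi)^{-1}\Theta^{-1/2}dz$. Let $\mathcal I$ be its contribution. The Cauchy--Schwarz inequality in $z$ gives
\begin{equation}\label{CS}
|\mathcal I|^2\lesssim\int_0^1\!\!\int_0^1|K(x_1,t(x_1),x_2,t(x_2))|\,dx_1dx_2,
\end{equation}
where, for $v=(x_1,t_1,x_2,t_2)\in([0,1]\times[1,2])^2$,
$$K(v)=\int\frac{f(Y_1(z))\overline{f(Y_2(z))}}{\sqrt{\Theta_1(z)\Theta_2(z)}}\,dz=\int_{J_v}f(y)\overline{f(\phi_v(y))}\,\omega_v(y)\,dy.$$
Here $z$ runs over the common domain of the two arcs, $J_v$ is its image under $Y_1$, and
$$\phi_v=Y_2\circ Y_1^{-1},\qquad\omega_v(Y_1(z))=|z-x_1|^{-1}\Theta_2(z)^{-1/2}\le\eta^{-3/2}.$$
Since $|K|\lesssim\eta^{-1/2}$, the region $|x_1-x_2|<\eta$ contributes $O(\eta^{1/2})$ to \eqref{CS}. Note that $Y_1^{-1}(y)=x_1+e'(t_1^2-(y-x_1)^2)^{1/2}$. So $\phi$ and $\omega$ are real analytic in $(y,v)$ within distance $c\eta^2$ of $\{(y,v):y\in J_v\}$, and their derivatives of order at most $10$ are $O(\eta^{-C})$ there.

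\smallskip\noindent\emph{Step 2: nondegeneracy.}
Put
$$\Phi_y(v)=(\phi_v(y),\phi_v'(y),\phi_v''(y),\phi_v'''(y)),\qquad W(y,v)=\det\partial_v\Phi_y(v).$$
Thus $W$ is the Wronskian in $y$ of the four partial derivatives of $\phi_v$ with respect to $v$. We claim that these are linearly independent on every interval when $x_1\ne x_2$.

Let a dot denote differentiation in a fixed direction of $v$, and suppose $\dot\phi_v\equiv0$. Differentiating $\phi_v\circ Y_1=Y_2$ in this direction and in $z$ gives $\dot Y_1/Y_1'=\dot Y_2/Y_2'$. From the equation of the circle,
$$-\frac{\dot Y_n}{Y_n'}=\dot x_n+\frac{t_n\dot t_n+e\dot x_n\sqrt{\Theta_n(z)}}{z-x_n},\qquad n=1,2.$$
The quadratics $\Theta_1,\Theta_2$ have simple zeros and different zero sets. Hence $1,\sqrt{\Theta_1},\sqrt{\Theta_2}$ are linearly independent over the rational functions, and $\dot x_1=\dot x_2=0$. Comparing poles then gives $\dot t_1=\dot t_2=0$, which proves the claim. By analyticity, $W(\cdot,v)$ has finitely many zeros in $J_v$.

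It follows that there is $N$ such that, for all small $\eta$,
\begin{equation}\label{sub}
|\{y\in J_v:|W(y,v)|\le\eta^N\}|\le\eta^2\qquad\text{whenever }|x_1-x_2|\ge\eta.
\end{equation}
Indeed, for fixed $\eta$, the length of $\{y\in J_v:|W|\le\delta\}$ is upper semicontinuous in $(\delta,v)$ and vanishes at $\delta=0$. By compactness, there is $\delta\in(0,1]$ for which it is at most $\eta^2$ for all $v$ in question. The supremum $\delta(\eta)$ of such $\delta$ is a semialgebraic function of $\eta$, because the length of a semialgebraic subset of $\R$ depends semialgebraically on parameters. A positive semialgebraic function exceeds a power of $\eta$ near $0$; see \cite[Chapter 2]{BCR}. This proves \eqref{sub}.

\smallskip\noindent\emph{Step 3: approximation by polynomials.}
Partition the $y$-axis into intervals $I=[y_I,y_I+\rho]$. Only $O(1/\rho)$ of them can meet any $J_v$. Call $I$ \emph{good for} $v$ if $I\subset J_v$ and $|W(y_I,v)|\ge\eta^N/2$. If $c_0$ is small, $W$ varies by at most $\eta^N/2$ on each $I\subset J_v$. So for $|x_1-x_2|\ge\eta$, the good intervals cover $J_v$ except for a set of length at most $\eta^2+2\rho$. This set contributes $O(\eta^{1/2})$ to $K(v)$.

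On a good interval, put $a_I(v)=(\rho^n\phi_v^{(n)}(y_I)/n!)_{n=0}^8\in[-4,4]^9$. Let $T^I$ be the function of Lemma \ref{poly}, with $b(s)=f(y_I+\rho s)$ and with $\bar f$ in place of $f$. Since $|f'|\lesssim\la$ and $\la\rho^9=\rho$, Taylor's formula gives
\begin{equation}\label{taylor}
\Big|\int_If(y)\overline{f(\phi_v(y))}\omega_v(y)\,dy\Big|\lesssim\eta^{-C}\rho\,\big(|T^I(a_I(v))|+\rho\big).
\end{equation}

Fix $I$. If $I$ is good for $v$, then on the ball of radius $\eta^{C'}$ about $v$ we have
$$|\Phi_{y_I}(v')-\Phi_{y_I}(v'')|\ge\eta^{C}|v'-v''|.$$
This follows from the lower bound for $W$ and the upper bounds for the derivatives. The set of $v$ for which $I$ is good is covered by $O(\eta^{-4C'})$ such balls. If $a_I(v')$ and $a_I(v'')$ lie in the same cube $\square$ of side $1/\la$, then $|\Phi_{y_I}(v')-\Phi_{y_I}(v'')|\lesssim\la^{-1}\rho^{-3}=\la^{-5/8}$. Therefore, with $v=(x_1,t(x_1),x_2,t(x_2))$,
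$$|\{(x_1,x_2):I\text{ is good for }v,\ a_I(v)\in\square\}|\lesssim\eta^{-C}\la^{-5/4}.$$
Lemma \ref{poly} now gives
$$\iint_{I\text{ good for }v}|T^I(a_I(v))|^{72}\,dx_1dx_2\lesssim\eta^{-C}\la^{-1/8}.$$
By H\"older's inequality, \eqref{CS} and \eqref{taylor}, we conclude that $|\mathcal I|^2\lesssim\eta^{1/2}+\eta^{-C}\la^{-1/576}$. This is bounded by a negative power of $\la$ when $c_0$ is small.
\end{proof}

\begin{cor}\label{local2}
Let $d=1$, $m=2$ and $j_1\ge j_2$. There are $\kappa>0$ and $R<\infty$ such that
$$\|a_{0,\infty}\|_{L^4(Q)}\lesssim\la^{-\kappa}[h_1]_3[h_2]_R.$$
\end{cor}

\begin{proof}
Let $\widetilde\Delta$ be a smooth frequency cutoff to $\{\la/4\le|\xi|\le4\la\}$ with $\widetilde\Delta h_1=h_1$. Consider the operator $f\mapsto\sup_{1\le t\le2}|\bS_t(\widetilde\Delta f,g_2)|$, with values in $L^4(Q)$. By Proposition \ref{smooth} and the trivial pointwise bound, its norm on $L^\infty$ is $\lesssim\la^{-\kappa_0/4}\|g_2\|_\infty$. Its norm on $L^{5/2}$ is $\lesssim\|g_2\|_\infty$, by H\"older's inequality and the fact that $(1-s^2)^{-1/2}\in L^{5/3}(-1,1)$. After linearization and interpolation, its norm on $L^3$ is $\lesssim\la^{-\kappa_0/24}\|g_2\|_\infty$.

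Within distance $2$ of $Q$ we have $h_1=\widetilde\Delta g_1+O(\la^{-1}[h_1]_1)$. It remains to use $\|g_1\|_3\lesssim[h_1]_3$ and the last estimate in \eqref{norms}.
\end{proof}

\section{Estimates over all scales}\label{S5}

We keep the notation $\la=2^{|\bj|}$ and consider the inequality
\begin{equation}\label{order}
\|\G_{\bj,q}(\f)\|_p\lesssim\la^\gamma\prod_i\|f_i\|_{p_i}.
\end{equation}
By translation and dilation, the estimates of Section \ref{S4} hold for $a_{k,q}$ on every dyadic cube of side $2^k$. They then have the form required in Lemma \ref{sum}.

\subsection{Estimates with a small loss}

\begin{prop}\label{loss}
Let $\ep>0$. Inequality \eqref{order} holds with $q=2$ and $\gamma=\ep$ in each of the following cases, and after any permutation of the indices:
\begin{enumerate}[\rm(i)]
\item $d\ge2$, $p\le2$ and $p_1\ge2$;
\item $d=1$, $p\le2$, $p_1\ge2$, and $p_2$ is sufficiently large in terms of $\ep$;
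\item $d\ge2$ and $d/(d-1)\le p_1\le2d$.
\end{enumerate}
It holds with $q=\infty$ and $\gamma=0$ under condition \eqref{max}.
\end{prop}

\begin{proof}
Since $|h_{i,k}|\lesssim Mf_i$, we have $\G_{\bj,\infty}(\f)\lesssim\sup_t\bS_t(Mf_1,\dots,Mf_m)$. This proves the last statement.

For (i), choose $i$ with $j_i\ge1$, and combine Proposition \ref{local}(i) with Lemma \ref{sum} for $s=s_i=2$. The same argument with Proposition \ref{local}(ii) proves (ii) if $j_i\ge1$ for some $i\ne2$. Otherwise $j_1=0$ and $j_2\ge1$. We then use Proposition \ref{local}(ii) with the first two indices interchanged and $R$ replaced by $1$, and take $s=s_2=2$.

For (iii) we use the slicing formula \cite{JL,D}. With $y'=(y_2,\dots,y_m)$, it reads
$$\bS_t(h_1,\dots,h_m)(x)=\frac c{t^{(m-1)d}}\int_{|y'|<t}\Big(1-\frac{|y'|^2}{t^2}\Big)^{\frac{d-2}2}A_{\sqrt{t^2-|y'|^2}}h_1(x)\prod_{i\ge2}h_i(x-y_i)\,dy'.$$
For fixed $y'$, the radius and the weight are monotone in $t$, and the weight is at most $1$. Minkowski's inequality and submultiplicativity give
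$$a_{k,2}\lesssim\|t\mapsto A_th_{1,k}\|_{V_2((0,2^{k+1}])}\prod_{i\ge2}Mh_{i,k}.$$
If $j_1=0$, the first factor is $\lesssim Mh_{1,k}$ by Lemma \ref{bern}, and \eqref{FS} finishes the proof because some $j_i\ge1$. If $j_1\ge1$, put $n=k-j_1$ and split $(0,2^{k+1}]$ into $(0,2^n]$ and the intervals $I_{n+l}$, $0\le l\le j_1$. The first interval contributes $O(M\Delta_nf_1)$. So it suffices to prove
\begin{equation}\label{lin}
\Big\|\Big(\sum_n\|A_t\Delta_nf\|_{V_2(I_{n+l})}^2\Big)^{1/2}\Big\|_{p_1}\lesssim_\ep2^{\ep l}\|f\|_{p_1},\qquad l\ge0,
\end{equation}
and we may assume that $f$ is a Schwartz function.

Estimates like \eqref{lin} underlie the linear theorem of \cite{JSW}. We deduce it from bounds for Stein's square function. For a function $\mu$ on $(0,\infty)$ write
$$G[\mu]f=\Big(\int_0^\infty|\mu(t|D|)f|^2\frac{dt}t\Big)^{1/2},\qquad\widetilde\mu(\tau)=\int_0^\infty\mu(u)u^{-\ii\tau}\frac{du}u.$$
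Let $\mu^\alpha(u)=u^2(1-u^2)_+^{\alpha-1}$. The operator $G[\mu^\alpha]$ is bounded on $L^s$ if $1<s\le2$ and $\alpha>d(\frac1s-\frac12)+\frac12$; see the survey \cite{LRS}. It is bounded on $L^{2d}$ if $\alpha>\frac{d-1}2$, by \cite{Ca} for $d=2$ and \cite{Ch,Se} for $d\ge3$. By interpolation, it is bounded on $L^{p_1}$ for every $\alpha>\frac{d-1}2$.

Let $b(t|\xi|)$ be the multiplier of $A_t$, let $\psi\in C_c^\infty(0,\infty)$ equal $1$ on $[1/2,4]$, and put
$$\mu_0(u)=b(u)\psi(2^{-l}u),\qquad\mu_1(u)=2^{-l}ub'(u)\psi(2^{-l}u).$$
By \eqref{sob} with $\La=2^l$,
$$\|A_t\Delta_nf\|_{V_2(I_{n+l})}\lesssim2^{l/2}(G[\mu_0]\Delta_nf+G[\mu_1]\Delta_nf).$$
For $u\gtrsim1$, both $b$ and $b'$ are sums of $e^{\pm\ii u}$ times symbols of order $-(d-1)/2$. Using van der Corput's lemma when $|\tau|\sim2^l$, and integration by parts otherwise, we get
$$|\widetilde\mu_0(\tau)|+|\widetilde\mu_1(\tau)|\lesssim2^{-ld/2}(1+2^{-l}|\tau|)^{-\alpha}\le2^{l(\alpha-d/2)}(1+|\tau|)^{-\alpha}.$$
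On the other hand, $|\widetilde{\mu^\alpha}(\tau)|=\frac12|\mathrm B(1-\ii\tau/2,\alpha)|\sim(1+|\tau|)^{-\alpha}$ by Stirling's formula. As in \cite{KS}, Plancherel's theorem for the Mellin transform in $t$ now gives the pointwise bound
$$\|A_t\Delta_nf\|_{V_2(I_{n+l})}\lesssim2^{l(\alpha-\frac{d-1}2)}G[\mu^\alpha]\Delta_nf.$$
Since $G[\mu^\alpha]$ is the norm of a Hilbert space valued linear operator, it has an $\ell^2$-valued extension on $L^{p_1}$. The Littlewood--Paley inequality, with $\alpha=\frac{d-1}2+\ep$, yields \eqref{lin}.
\end{proof}

\subsection{Estimates with decay}
Divide the tuples $\bj\ne0$ into finitely many classes, according to the set $\{i:j_i=0\}$ and the first index $i$ with $j_i=|\bj|$.

\begin{prop}\label{decay}
Let $q=2$ if $md\ge3$, and $q=\infty$ if $md=2$. For each class there are exponents $p_1,\dots,p_m$ and $\gamma<0$ such that \eqref{order} holds for all $\bj$ in the class.
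\end{prop}

\begin{proof}
We apply Lemma \ref{sum} after permuting the indices, with $\ep=1/16$ in Proposition \ref{local}. All $s_i$ not specified below are infinite, and all $p_i$ not specified are larger than $R$.

If $md\ge3$ and some $j_i$ vanishes, assume $j_m=0$ and $j_1\ge1$. Use Proposition \ref{local}(iii) with $s=s_1=p_1=2$. If $md\ge3$ and no $j_i$ vanishes, use Proposition \ref{local}(iv) with $s=4/3$, $s_1=p_1=2$ and $s_m=p_m=4$. If $md=2$, assume $j_1\ge j_2$ and use Corollary \ref{local2} with $s=s_1=p_1=4$. In each case $p\le s\le q$, so the lemma applies and controls $\G_{\bj,q}$.
\end{proof}

\section{Restricted type estimates and the proof of Theorem \ref{main}}\label{S6}

\subsection{Sufficiency}
Fix a class of tuples $\bj$. For $z\in[0,1]^m$ write $|z|=\sum_iz_i$. If $z\in(0,1)^m$, say that $(z,q)$ \emph{has order} $\gamma$ when
$$\|\G_{\bj,q}(\f)\|_{1/|z|}\lesssim2^{\gamma|\bj|}\prod_i|E_i|^{z_i}$$
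for all $\bj$ in the class, all sets $E_i$ of finite measure, and all $|f_i|\le1_{E_i}$. By H\"older's inequality, the set of such triples $(z,1/q,\gamma)$ is convex.

Let $\K_q\subset[0,1]^m$ be the set of limits of sequences $z^{(n)}$ such that $(z^{(n)},q)$ has order $\gamma_n\to0$. Then $\K_q$ is convex, and
\begin{equation}\label{Kq}
\K_2\subset\K_q,\qquad\tfrac2q\K_2+(1-\tfrac2q)\K_\infty\subset\K_q\qquad(2\le q<\infty).
\end{equation}

\begin{lem}\label{interior}
Let $2\le q<\infty$, with $q>2$ if $md=2$. If $(1/p_1,\dots,1/p_m)$ is an interior point of $\K_q$ for every class, then \eqref{goal} holds.
\end{lem}

\begin{proof}
Fix a class. There is a point $z^0$ such that $(z^0,q)$ has negative order. For $md\ge3$ this follows from Proposition \ref{decay}. For $md=2$, take a convex combination of the estimate in Proposition \ref{decay} with one from Proposition \ref{loss}(ii) for small $\ep$.

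An interior point $z'$ of $\K_q$ lies inside a simplex with vertices in $\K_q$, and remains inside if the vertices are moved slightly. So $(z',q)$ has order $\ep$ for every $\ep>0$. Every interior point $z$ can be written as $(1-\theta)z'+\theta z^0$ with $z'$ interior and $\theta>0$. Hence $(z,q)$ has negative order. Summing in $\bj$, we see that the multi-sublinear operator $\sum_\bj\G_{\bj,q}$ is of restricted type at every point near $(1/p_1,\dots,1/p_m)$.

The multilinear Marcinkiewicz theorem \cite[Section 7.2]{G} states that restricted weak type bounds of H\"older form at the vertices of a nondegenerate simplex imply the strong bound in its interior. This gives \eqref{goal} for simple functions. Each $a_{k,q}(x)$ depends continuously on $f_i\in L^{p_i}$, so Fatou's lemma gives the general case.
\end{proof}

It remains to show that $\K_q$ contains the appropriate polytope. Let $e_1,\dots,e_m$ be the standard basis and $\mathbf1=(1,\dots,1)$. By Proposition \ref{loss}, $\K_\infty$ contains the closure of the region \eqref{max}, and in particular the origin.

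\smallskip\noindent\emph{The case $d\ge2$.}
The vertices of the polytope
$$\mathcal P_q=\Big\{z\in[0,1]^m:\frac1{qd}\le|z|\le m-\frac1d\Big\}$$
are the points of $\{0,1\}^m\setminus\{0,\mathbf1\}$, the points $\mathbf1-e_i/d$, and the points $e_i/(qd)$. Those of the first kind lie in $\K_2$ by Proposition \ref{loss}(i). Proposition \ref{loss}(iii) shows that $\mathbf1-e_i/d$ and $e_i/(2d)$ lie in $\K_2$. Then $e_i/(qd)\in\K_q$ by \eqref{Kq}. Hence $\mathcal P_q\subset\K_q$.

\smallskip\noindent\emph{The case $d=1$.}
By Proposition \ref{loss}(ii), $\K_2$ contains every $z\in[0,1]^m$ with $|z|\ge1/2$ that has one coordinate equal to $0$ and another at most $1/2$. Indeed, $z$ can be approximated by $(1-\frac1n)z+\frac1{2n}\mathbf1$. In particular $e_i/2\in\K_2$, and so $e_i/q\in\K_q$. Consider
$$\mathcal R_q=\Big\{z\in[0,1]^m:|z|\le m-1-\frac1q,\ \ |z|-z_i\le m-\frac32\ \text{ for all }i\Big\}.$$
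Let $w=(1,\dots,1,\frac12,\frac12-\frac1q)$. Then $\mathcal R_q$ consists of the $z\ge0$ such that, for each $l$, the sum of any $l$ coordinates is at most $w_1+\dots+w_l$. As $w$ is nonincreasing, the vertices of this polytope are the permutations of $(w_1,\dots,w_l,0,\dots,0)$, $0\le l\le m$; see \cite{E}. Those with $1\le l\le m-1$ lie in $\K_2$. Moreover,
$$w=\tfrac2q(1,\dots,1,\tfrac12,0)+(1-\tfrac2q)(1,\dots,1,\tfrac12,\tfrac12)\in\K_q$$
by \eqref{Kq}, and the same holds for its permutations. So all nonzero vertices lie in $\K_q$.

Let $\mathcal P_q=\{z\in\mathcal R_q:|z|\ge1/q\}$. A point $z\in\mathcal P_q$ equals $\theta z'$ with $z'\in\K_q$ and $0<\theta\le1$. It lies between $z'$ and $z/(q|z|)$, which is a convex combination of the $e_i/q$. Hence $\mathcal P_q\subset\K_q$.

\smallskip
In both cases, the interior of $\mathcal P_q$ is the range stated in Theorem \ref{main}(i) or (ii) when $q>2$, and the range in (iii) when $q=2$. Lemma \ref{interior} and Section \ref{S3} complete the proof of the positive assertions.

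\subsection{Necessity}
Assume \eqref{var}. For Schwartz functions, $\bS_t(\f)\to0$ as $t\to\infty$, so $\sup_t|\bS_t(\f)|\le V_q(\bS_t(\f):t>0)$. Hence \eqref{max} holds. The other conditions come from three examples.

\smallskip\noindent\emph{The condition $q>2$.}
Let $\zeta\in C_c^\infty$ equal $1$ on $[-2,8]^d$, and let $L\ge2$ be an integer. Take
$$f_1(x)=\zeta(x)\sum_{l=1}^Ne^{\ii L^{2l}x_1},\qquad f_2=\dots=f_m=\zeta.$$
Then $\|f_1\|_{p_1}\lesssim\sqrt N$ by lacunarity. Since $\widehat\sigma(0)=1$ and $\widehat\sigma$ vanishes at infinity, for $x\in[0,2\pi]^d$ and $0\le n\le N$ we have
$$\bS_{L^{-2n-1}}(\f)(x)=\sum_{l\le n}e^{\ii L^{2l}x_1}+o(1)\qquad(L\to\infty).$$
As $L\to\infty$, the exponentials converge in joint distribution to independent variables uniform on the unit circle. If $q\le2$, then \eqref{var} bounds the $L^p$ norm of the $2$-variation of their first $N$ partial sums by $C\sqrt N$. By Donsker's theorem, Brownian motion would then have finite $2$-variation on $[0,1]$. This contradicts L\'evy's theorem that it is almost surely infinite.

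\smallskip\noindent\emph{The condition $p\le qd$, with strict inequality for $d\ge2$.}
Let $0\le\zeta\le1$ be smooth, equal to $1$ for $\frac1{2\sqrt m}\le|y|\le3$, and supported in $\frac1{4\sqrt m}\le|y|\le4$. Let $R_n=L^n$, where $L$ is a large constant, and put
$$f_i(y)=\sum_{n=1}^NR_n^{-d/p_i}\zeta(y/R_n)e^{\ii|y|^2/R_n}.$$
Then $\prod_i\|f_i\|_{p_i}\sim N^{1/p}$. Let $|x|\le c$ and $R_n\le t\le2R_n$. On the unit sphere, $\sum_i|x-ty_i|^2=t^2+O(cR_n)$. So the term of $\bS_t(\f)(x)$ in which every factor has index $n$ equals
$$R_n^{-d/p}e^{\ii t^2/R_n}(\theta+O(c)),\qquad\theta=\int\prod_i\zeta\Big(\frac{x-ty_i}{R_n}\Big)d\sigma(y)\gtrsim1.$$

Terms containing an index larger than $n$ vanish. Consider a term whose indices satisfy $n_i<n$ for $i$ in a nonempty set $Z$, and $n_i=n$ otherwise. For $i\in Z$ it forces $|y_i|\lesssim R_{n_i}/R_n$. It therefore vanishes if $Z=\{1,\dots,m\}$. In the other cases the joint density of $(y_i)_{i\in Z}$ is bounded near $0$, and the term is
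$$\lesssim R_n^{-d/p}\prod_{i\in Z}(R_{n_i}/R_n)^{d-d/p_i}.$$
Choosing $c$ small and $L$ large, we obtain $\operatorname{Re}(e^{-\ii t^2/R_n}\bS_t(\f)(x))\gtrsim R_n^{-d/p}$. There are $\gtrsim R_n$ values of $t\in[R_n,2R_n]$ with $t^2/R_n\in\pi\Z$, and along them the sign of $\operatorname{Re}\bS_t(\f)(x)$ alternates. Thus \eqref{var} implies
$$\Big(\sum_{n=1}^NR_n^{1-qd/p}\Big)^{1/q}\lesssim N^{1/p}\qquad\text{for all }N.$$
Hence $p\le qd$. If $p=qd$, then $N^{1/q}\lesssim N^{1/(qd)}$, which forces $d=1$.

\smallskip\noindent\emph{The condition $1/p+1/q\le m-1$ for $d=1$.}
Let $0\le\zeta\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $c=1/(2\sqrt m)$, let $R$ be large, and take
$$f_i(y)=e^{\ii y}\zeta\big(y/(c\sqrt R)\big),\qquad\text{so that}\quad\prod_i\|f_i\|_{p_i}\sim R^{1/(2p)}.$$
Let $R\le x\le2R$ and $|t-\sqrt m\,x|\le c\sqrt R/2$. The sphere of center $(x,\dots,x)$ and radius $t$ meets the ball $\{z\in\R^m:\sum_iz_i^2\le c^2R\}$ in a cap of normalized measure $\gtrsim R^{-(m-1)/2}$. At a point $z$ of this sphere,
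$$\sum_iz_i=\frac{mx^2-t^2}{2x}+\frac1{2x}\sum_iz_i^2,$$
and the last term lies in $[0,1/2]$ wherever $\prod_if_i(z_i)\ne0$. Therefore
$$\operatorname{Re}\big(e^{-\ii(mx^2-t^2)/(2x)}\bS_t(\f)(x)\big)\gtrsim R^{-(m-1)/2}.$$
As $t$ runs through its range, the phase passes through $\gtrsim\sqrt R$ multiples of $\pi$. So \eqref{var} implies
$$R^{\frac1p}R^{\frac1{2q}}R^{-\frac{m-1}2}\lesssim R^{\frac1{2p}}.$$
Letting $R\to\infty$ gives the stated condition. Theorem \ref{main} is proved. \qed

\section{Application to ergodic averages}\label{S7}

Let $(T^y)_{y\in\R^d}$ be a jointly measurable, measure preserving action of $\R^d$ on a probability space $(X,\mu)$, with invariant $\sigma$-algebra $\mathcal J$. Define
$$\mathcal S_t(\f)(\omega)=\int_{\mathbb S^{md-1}}\prod_if_i(T^{ty_i}\omega)\,d\sigma(y).$$

\begin{cor}
Under the sufficient conditions of Theorem \ref{main}, inequalities \eqref{var} and \eqref{jump} hold for $\mathcal S_t$ and $f_i\in L^{p_i}(X)$, with constants independent of the action. Consequently, under \eqref{max},
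$$\lim_{t\to\infty}\mathcal S_t(\f)=\prod_i\mathbb E(f_i\mid\mathcal J)\quad\text{almost everywhere}.$$
\end{cor}

\begin{proof}
We use Calder\'on's transference argument. For $L,R>0$ put $F_i^\omega(x)=f_i(T^x\omega)1_{|x|\le L+R}$. If $|x|\le L$ and $t\le R$, then $\mathcal S_t(\f)(T^x\omega)=\bS_t(F_1^\omega,\dots,F_m^\omega)(x)$. By \eqref{var} and H\"older's inequality on $X$,
$$L^d\,\|V_q(\mathcal S_t(\f):t\le R)\|_p^p\lesssim\int_X\prod_i\|F_i^\omega\|_{p_i}^p\,d\mu(\omega)\lesssim(L+R)^d\prod_i\|f_i\|_{p_i}^p.$$
Let $L\to\infty$ and then $R\to\infty$. The jump inequality transfers in the same way.

Under \eqref{max} some finite $q$ is admissible, so $\mathcal S_t(\f)$ is almost everywhere bounded in $t$ and convergent. By polar coordinates, the corresponding averages over the balls of radius $t$ in $\R^{md}$ have the same limit. To identify it, we may assume $f_i\ge0$ and approximate the unit ball from inside and outside by finite unions of cubes. The average over a dilated cube is a product of $m$ linear averages, and these converge to $\mathbb E(f_i\mid\mathcal J)$ in $L^{p_i}$ by the mean ergodic theorem.
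\end{proof}

\end{document}
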